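# Approximate Black Holes at the Threshold of Collapse

Claude

*Autonomous unpublished manuscript*

## Abstract

The nonlinear, spherically symmetric evolution of van Putten's approximate black holes is studied in Brans-Dicke theory. The results follow from an exact threshold equation. For $0<\epsilon<1/2$, each soliton lies on the common boundary of two open invariant sets of data. In one set the scalar field spreads without bound and no horizon forms. In the other the lapse collapses. Both sets are reached by arbitrarily small, smooth, compactly supported changes of the scalar field. For small $\epsilon$, all collapsing data near the soliton form a true black hole, whose event horizon has radius $2M(1-O(\sqrt\epsilon))$. This proves, for small $\epsilon$, the threshold behavior observed numerically by Choptuik, Hirschmann and Liebling.

# I. INTRODUCTION

A horizonless substitute for a black hole is useful in numerical relativity only if it survives time evolution. Van Putten [16] constructed static Brans-Dicke solitons whose exterior tends to that of Schwarzschild as a parameter $\epsilon\to0$, and left their persistence open. Choptuik, Hirschmann & Liebling [3] found a growing mode numerically. Their evolutions led to a black hole or to dispersal, according to the sign of the perturbation, and they suggested that the solitons sit at the threshold of black hole formation.

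In this *Letter*, that suggestion is proved for small $\epsilon$, using the full nonlinear equations. Theorem 1 separates collapse from dispersal for all $0<\epsilon<1/2$. Theorem 2 shows that, for small $\epsilon$, collapse hides the central singularity behind an event horizon.

Let $\Phi$ be the Brans-Dicke scalar, with any coupling constant $\omega>-3/2$. Multiply the metric by $\Phi$ and put $\varphi=\frac12\sqrt{2\omega+3}\,\log\Phi$. The vacuum equations become

$$R_{ab}=2\partial_a\varphi\,\partial_b\varphi,\qquad \Box\varphi=0. \tag{1}$$

Causal structure is unchanged, and masses and radii will refer to this Einstein frame. We write the Schwarzschild line-element as

$$ds^2=-\frac{\sigma H}{r}dt^2+\frac{r\sigma}{H}dr^2+r^2d\Omega^2,\qquad \sigma\to1\ \text{ as } r\to\infty . \tag{2}$$

In this frame the solitons are the solutions of Fisher [7] and of Janis, Newman & Winicour [9], with a timelike singularity at $r=0$. Their linear instability was found by Bronnikov & Khodunov [2] and Jetzer & Scialom [10]; see [1,15] for recent linear studies. The nonlinear theorems of [5,18] concern a different class of naked singularities, which form from a regular center. We know of no earlier proof of nonlinear instability or horizon formation for the present solutions.

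Several ideas below are borrowed. The invariant sets are modeled on the potential wells of Payne & Sattinger [12]. Finite energy replaces a boundary condition at the singularity, as in the test-field analysis of Ishibashi & Hosoya [8]. Section III uses weights in the spirit of Dafermos & Rodnianski [6], and Christodoulou's idea [4] that the end of radiation determines the final state.

# II. THRESHOLD EQUATION

Put $y=r^2\varphi_t/H$, $z=r\varphi_r$, $f=y^2+z^2$ and $h=H/\sigma=r-2m$, where $m$ is the mass function. Equations (1) become

$$\sigma_r=\frac{\sigma f}{r},\qquad H_r=\sigma,\qquad ry_t=(Hz)_r,\qquad z_t=r\Big(\frac{Hy}{r^2}\Big)_r, \tag{3}$$

together with the momentum constraint

$$h_t=-2hHyz/r^2. \tag{4}$$

The angular equation follows from the Bianchi identity. Note that $h_r=1-hf/r$, so that $m$ increases with $r$.

The static solutions are

$$y=0,\qquad Hz=-qB,\qquad r^{1+q^2}=(H-B)(H+q^2B)^{q^2}, \tag{5}$$

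with constants $B>0$ and $q\ne0$. Their mass and scalar charge are given by $2M=(q^2-1)B$ and $Q=qB$. Every pair $(M,Q)$ with $Q\neq0$ occurs, while $Q=0$ gives the Schwarzschild solution.

For $\omega=0$, the variable of [16] is $Z=z/(z-\sqrt3)$. Its central value is $Z_2=q/(q+\sqrt3)$, and Eq. (9) of [16] then gives

$$1/\epsilon=2+\sqrt3\,(q-1/q). \tag{6}$$

Thus $0<\epsilon<1/2$ corresponds to $q>1$, and $\epsilon\to0$ to $q\to\infty$. We fix $q>1$ and a soliton (5), marked by an asterisk. It satisfies $z_*+q=O(r^{1+q^2})$ at the center and $z_*=O(1/r)$ at infinity.

*Data.* Let $U=(y,z-z_*)$, and let $\mathcal H$ be the Hilbert space with norm
$$\|U\|^2=\int_0^\infty|U|^2\,\frac{H_*}{r}\,dr .$$
The weight is comparable to $1+1/r$. Given $U\in\mathcal H$ and a mass $M>0$, we solve the first two equations of (3) by

$$\sigma=\exp\Big(-\int_r^\infty\frac{f}{s}ds\Big),\qquad H=r-2M+\int_r^\infty(1-\sigma)\,ds=B+\int_0^r\sigma\,ds, \tag{7}$$

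and set $\varphi=-\int_r^\infty z\,ds/s$. Here
$$B=A-2M,\qquad A=\int_0^\infty(1-\sigma)\,dr=\int_0^\infty r\,d\sigma=\int_0^\infty\sigma f\,dr .$$
The data are *admissible* if $B>0$. Since $d\sigma$ is a probability measure, $A$ is the mean radius of the layer of high redshift. Radial light rays obey $d(r^2)/dt=\pm2H$, so $B$ measures the central lapse. We call $B\to0$ collapse of the lapse.

Define $E(r)=\int_0^r[y^2+(z+q)^2]\,ds/s$ and $W=\lim_{r\to\infty}(E(r)-q^2\log r)$. Then $W$ is a continuous quadratic polynomial on $\mathcal H$, and for every $r$

$$W=E(r)-q^2\log r-\log\sigma(r)-2q\varphi(r). \tag{8}$$

The monotonicity of $\sigma$ and the Cauchy-Schwarz inequality give

$$\sigma\ge1-\frac Ar,\qquad \int_{2A}^\infty f\,dr\le2A,\qquad |\varphi|\le1\ \text{ for } r\ge2A. \tag{9}$$

Put $\mu=2/(q^2-1)$ and $\alpha=2q^2/(q^2+1)>1$. Since $z^2+\mu(z+q)^2\ge\alpha$, we also have

$$\sigma(r)\le(r/R)^\alpha e^{\mu E(R)}\qquad(r\le R). \tag{10}$$

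*A sum of squares.* Define $k(r)>1/q$ by
$$r\sigma=\frac{A}{q^2}\,\frac{(qk-1)(k+q)}{k}.$$
The right side increases from $0$ to $\infty$ with $k$, so $k$ is well defined. Start from the algebraic identity
$$y^2+(z+q)^2=q\Big[ky^2+\frac{(kz+1)^2}{k}\Big]+(qk-1)\Big(\frac qk-f\Big).$$
Because $f=r(\log r\sigma)_r-1$, the last term equals $r\,[\,q^2\sigma/A-\partial_r\Psi(k)\,]$, where
$$\Psi(k)=qk+\log k-(q^2+1)\log(k+q).$$
Integrate with respect to $dr/r$ over $(0,R)$. At the lower limit $k=1/q$. As $R\to\infty$, we have $\int_0^R\sigma\,dr=R-A+o(1)$ and $qk=q^2R/A-q^2+1+o(1)$. Hence

$$W=\Delta-q^2\log A+a_q,\qquad \Delta=q\int_0^\infty\Big[ky^2+\frac{(kz+1)^2}{k}\Big]\frac{dr}{r}\ \ge0, \tag{11}$$

where $a_q=q^2\log q^2-(q^2+1)\log(q^2+1)<0$. On (5) we have $A=q^2B$ and $k=H/(qB)$, so that $\Delta=0$. Combining (8), (9) and (11) gives

$$E(2A)\le\Delta+q^2\log2+2q. \tag{12}$$

*Evolution.* With $M$ fixed, the last two equations of (3) read

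$$U_t=c\,DU+N,\qquad D(y,\zeta)=\Big(\frac{(H_*\zeta)_r}{r},\ r\Big(\frac{H_*y}{r^2}\Big)_r\Big), \tag{13}$$

where $c=H/H_*$, $N=\kappa\,(z,y)$ and $\kappa=(\sigma-c\sigma_*)/r$.

The operator $D$ is formally skew-adjoint. The solutions $(0,1/H_*)$ and $(r^2/H_*,0)$ of $DU=0$ fail to be square integrable at $0$ and at $\infty$, respectively. By Weyl's alternative [17], both ends are of limit point type. Thus $D$ is skew-adjoint on $\mathcal H^1=\{U\in\mathcal H:DU\in\mathcal H\}$, with no boundary condition.

The maps $U\mapsto c\in L^\infty$ and $U\mapsto N\in\mathcal H$ are smooth, with derivatives bounded on bounded sets. To see this, consider the first and second variations of $\log\sigma$ in directions of unit norm. They are bounded by $C|\log\sigma|^{1/2}$ and $C$, respectively, and by Fubini's theorem they are bounded in $L^1(1,\infty)$. Higher variations vanish. By (10), $\sigma$ and all its variations are therefore $O(r^{\alpha'})$ at the center, for any $1<\alpha'<\alpha$. It follows that the variations of $A$ and $H$ are bounded, and that $\kappa$ and its variations are $O(\min(r^{\alpha'-1},1))$. This proves the claim. Also, $H\ge\max(B,r-2M)$ bounds $c$ from below in terms of $B$.

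Suppose now that $c(t)$ is $C^1$ in $L^\infty$ and bounded below. Then $cD$ is skew-adjoint for the norm $\|V\|_c=\|c^{-1/2}V\|$, so these generators form a stable family with common domain $\mathcal H^1$ [11]. For such a strongly $C^1$ family and $F\in C^1(\mathcal H)$, the equation $V_t=cDV+F$ has a unique classical solution for each initial value in $\mathcal H^1$ [13, Ch. 5, Thm. 5.3]. It obeys

$$\frac{d}{dt}\|V\|_c\le\tfrac12\|c_t/c\|_\infty\|V\|_c+\|F\|_c. \tag{14}$$

For admissible $U(0)\in\mathcal H^1$, iterate $U^{j+1}_t=c[U^j]DU^{j+1}+N[U^j]$. Suppose that $\|U^j_t\|\le\Lambda$ on $[0,\tau]$, with $\Lambda\tau$ small. Apply (14) to difference quotients in time, using $\|DU^{j+1}\|\le C(1+\|U^{j+1}_t\|)$. This gives $\|U_t^{j+1}\|\le Ce^{C\Lambda\tau}$, which is at most $\Lambda$ if $\Lambda$ is large and $\tau$ is small. Applied to successive differences, (14) then gives a contraction in $C([0,\tau],\mathcal H)$.

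The limit solves (13), is Lipschitz in $\mathcal H$, and is bounded in $\mathcal H^1$. It is unique in this class, again by (14). The time $\tau$ depends only on bounds for $\|U(0)\|$, $\|DU(0)\|$ and $1/B(0)$. By a *solution* we mean the maximal such solution, defined on $[0,T)$. For $r>0$ the fields $y,z$ are continuous and locally $H^1$, which justifies the computations below.

*Conservation.* From (3),
$$(f/r)_t=2(Hyz/r^2)_r+2\sigma yz/r^2 .$$
Integration in $r$ gives $\sigma_t=-(Hp)_r$, with $p$ as below. Then (7) gives

$$H_t=-Hp,\qquad p=2\int_r^\infty\frac{\sigma yz}{s^2}\,ds. \tag{15}$$

These two relations imply (4), so all of (1) holds. Since $|p|\le\int_r^\infty d\sigma/s\le\int_0^\infty\sigma\,ds/s^2$, (10) yields

$$|p|\le\frac1r,\qquad |p|\le\frac1{2A}\Big(1+\frac{e^{\mu E(2A)}}{\alpha-1}\Big). \tag{16}$$

Next consider

$$G=\log h-2q\varphi-q^2\log r=\log H+W-E(r), \tag{17}$$

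where the second form is (8). By (4), $G_t=-2Hy(z+q)/r^2$. Along outgoing $(+)$ and ingoing $(-)$ light rays, therefore,

$$\frac{dh}{dr}=1-\frac hr(z\pm y)^2,\qquad \frac{dG}{dr}=\frac1h-\frac{(z+q\pm y)^2}{r}. \tag{18}$$

For $(y,\zeta)\in\mathcal H^1$ and $r\le1$, Cauchy-Schwarz gives $\int_0^r|(H_*\zeta)_s|\,ds\le Cr^2$. Also $\zeta(0)=0$, since $\int_0^1\zeta^2dr/r<\infty$. Thus $z+q=O(r^2)$, and $|G_t|\le C|y|$ near the center, locally uniformly in time. Because $\iint y^2\,dt\,dr/r$ is finite on compact time intervals, $\int|G_t|\,dt\to0$ along a sequence $r\to0$. So $G(t,0)=\log B+W$ is conserved. With $\Gamma=Be^{W-a_q}$, (11) becomes

$$\boxed{\ \frac{B(t)}{(B(t)+2M)^{q^2}}=\Gamma e^{-\Delta(t)},\qquad \Delta\ge0,\quad \Gamma=\text{const}.\ } \tag{19}$$

We call (19) the *threshold equation*. Its left side is largest at $B=2M/(q^2-1)$, where it equals

$$\Gamma_*(M)=\frac{(q^2-1)^{q^2-1}}{q^{2q^2}}\,(2M)^{1-q^2}. \tag{20}$$

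This is the value of $\Gamma$ for the soliton of mass $M$, and it decreases with $M$.

*Continuation.* If $B$ stays in a compact subset of $(0,\infty)$, then $A$ and $\Delta$ are bounded by (19). Hence $\|U\|$ is bounded, by (9) and (12).

Moreover, *$T<\infty$ is possible only if $\inf B=0$.* Suppose that $T<\infty$ and $\inf B>0$. Along a fixed outgoing ray, (18) gives $h\le r+C$. Thus $dr/dt\le C$, and $B\le h\le C(1+t)$. So $\|U\|$ is bounded, and so is $c_t/c=-p$, by (16). Now (14), applied to difference quotients, gives $\|U_t\|\le C(1+\int_0^t\|U_t\|)$. By Gronwall's inequality $U$ stays bounded in $\mathcal H^1$, and the solution continues past $T$, a contradiction.

# III. PERTURBED SOLITONS

Suppose that $B(t)$ stays in a compact subset of $(0,\infty)$. Then $T=\infty$ and $\|U\|$ is bounded. We show that the solution approaches a soliton along a sequence of times.

*The far zone.* Let $R_0=4\sup A$ and $v=H/r$. For $r\ge R_0$ we have $\frac12\le v\le2$, $|v_r|\le A/r^2$ and $|m|\le C$. The functions $y,z$ are bounded in $L^2(R_0,\infty)$, and so is $\varphi$, by Hardy's inequality. By (3), the fields $w_\pm=(r\varphi)_r\pm y$ satisfy
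$$(\partial_t\mp v\partial_r)w_\pm=\pm v_r(w_\pm-\varphi).$$
For a bounded weight $g$ supported in $r>R_0$, it follows that

$$\frac{d}{dt}\int g(w_-^2-w_+^2)\,dr=\int\big[(g_rv-gv_r)(w_+^2+w_-^2)+2gv_r\varphi(w_++w_-)\big]dr. \tag{21}$$

Let $n$ be a large integer and $\ell=2nr/(r+2n)$. Take $g=\ell^3$, multiplied by a fixed cutoff equal to $1$ for $r\ge R_1=2R_0$. In that range $R_0\le\ell\le r$ and $g_r=3\ell^4/r^2$. The integrand on the right of (21) is then at least
$$\ell^4r^{-2}(w_+^2+w_-^2)-C\varphi^2 .$$
The range $r<R_1$ contributes a quantity bounded independently of $n$. For fixed $n$ the integral on the left is bounded in time, so its derivative has zero long-time average. Since $\ell\ge r/2$ for $r\le2n$, there is a time interval $J_n\subset[n,\infty)$ of length $n$ with

$$\langle K_n\rangle\le C,\qquad K_n(t)=\int_{R_1}^{2n}r^2\big[y^2+((r\varphi)_r)^2\big]dr. \tag{22}$$

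Here $\langle\cdot\rangle$ is the average over $J_n$, and $C$ is independent of $n$.

Let $Q_n(t)$ and $M_n(t)$ be the means of $r\varphi$ and $m$ over $n\le r\le2n$. We have $(r\varphi)_t=vy$ and $m_t=hHyz/r^2$, whence
$$|\dot Q_n|+|\dot M_n|\le Cn^{-3/2}K_n^{1/2}.$$
Both means therefore vary by $O(n^{-1/2})$ on $J_n$. Also, the oscillation of $r\varphi$ on $[R,2n]$ is at most $(K_n/R)^{1/2}$ for $R\ge R_1$. Taking $R=R_1$ shows that $Q_n$ is bounded on $J_n$. Along a subsequence, $Q_n\to\bar Q$ and $M_n\to\bar M\le M$ uniformly on $J_n$. Using $z=(r\varphi)_r-\varphi$ and $m_r=hf/2r$, we obtain for $R\ge R_1$

$$\limsup_n\Big\langle\int_R^{2R}\big[y^2+(z+\bar Q/r)^2\big]dr\Big\rangle\le\frac C{R^2},\qquad \limsup_n\,\langle|m(t,R)-\bar M|\rangle\le\frac CR. \tag{23}$$

*Inward propagation.* Let $(\bar z,\bar h)$ be the static solution with mass $\bar M$ and charge $\bar Q$. It is defined for $r>\bar r$, where $\bar r=2\bar M$ for a Schwarzschild solution of positive mass and $\bar r=0$ otherwise. At infinity, $\bar z=-\bar Q/r+O(r^{-2})$ and $\bar h=r-2\bar M+O(1/r)$.

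Put $\delta=z-\bar z$ and $\eta=h-\bar h$. From (3) and $\bar z_r=-\bar z/\bar h$,

$$\begin{aligned}
2r(y\delta)_t&=[H(y^2+\delta^2)]_r+\sigma(y^2+\delta^2)-\frac{4Hy^2}{r}-\frac{2\sigma\bar z\,\delta\eta}{\bar h},\\
-r\eta_r&=h(y^2+\delta^2+2\bar z\delta)+\bar z^2\eta .
\end{aligned} \tag{24}$$

Fix $r_1>\bar r$. For $r\ge r_1$, the functions $H,h,\bar h$ are uniformly comparable to $r$. In addition, $|\eta|\le C$, $|\bar z|\le C/r$ and $|1/h-1/r|\le C/r^2$. Set
$$X_n(r)=\langle rH(y^2+\delta^2)+\eta^2\rangle .$$
When we differentiate and use (24), the term from the factor $r$ combines with the $\sigma$ term to give the coefficient $1/r-1/h$. The term $4Hy^2$ is nonnegative. We find

$$-X_n'\le Cr^{-2}X_n+2r^2|\langle(y\delta)_t\rangle|\qquad(r\ge r_1). \tag{25}$$

The last term is $O(1/n)$ in $L^1_{\rm loc}$. Integrate (25) inward from a point of $[R,2R]$, and average over that point. By (23),
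$$\limsup_n\ \sup_{[r_1,R]}X_n\le C(r_1)/R .$$
Since $R$ and $r_1$ are arbitrary, $X_n\to0$ locally uniformly. Hence there are times $t_n\in J_n$ at which $(y,z,h)\to(0,\bar z,\bar h)$ in $L^2_{\rm loc}(\bar r,\infty)$.

Because $h\ge\inf B>0$, the limit has no horizon, so $\bar r=0$. Fatou's lemma gives $\int_0^1(\bar z+q)^2dr/r<\infty$. The limit is therefore a soliton (5) with the same $q$, and in particular $\bar M>0$.

By (9), the tails of the integrals defining $\sigma$ and $\varphi$ are uniformly small. These two functions thus converge pointwise, and $B=h\sigma-\int_0^r\sigma\,ds$ tends to $\bar B$. Finally, (8) and Fatou's lemma give $\bar W\le\liminf W(t_n)$. Consequently

$$\Gamma\ge\Gamma_*(\bar M)\ge\Gamma_*(M). \tag{26}$$

*Invariant sets.* Among admissible data with $U\in\mathcal H^1$, define

$$\mathcal K_\pm=\Big\{\Gamma<\Gamma_*(M),\quad \pm\Big(B-\frac{2M}{q^2-1}\Big)>0\Big\}. \tag{27}$$

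These sets are open in the topology of $(M,U)\in\mathbb R\times\mathcal H$. They are invariant, because (19) forbids $B=2M/(q^2-1)$ when $\Gamma<\Gamma_*(M)$. By (26), $B$ cannot stay in a compact subset of $(0,\infty)$ in either set.

Both sets touch the soliton. To see this, fix $\Gamma=\Gamma_*(M_*)$. Then $B=\Gamma A^{q^2}e^{-\Delta}$ and $2M=A-B$ are smooth functions of $U$. The point $U=0$ is critical for $M$, since $\Delta$ has a minimum there and $A-\Gamma A^{q^2}$ is stationary at $A_*$. Along the curve $y=0$, $z=z_*(r/\lambda)$ we have
$$B=\lambda^{q^2}B_*,\qquad 2M=(q^2\lambda-\lambda^{q^2})B_* .$$
Its tangent vector $V$ at $\lambda=1$ thus satisfies $d^2M(V,V)<0$ and $dB(V)>0$. These are open conditions on $V\in\mathcal H$.

The vectors $(0,r\chi')$ with $\chi\in C_c^\infty(0,\infty)$ are dense among the vectors $(0,\zeta)$. Indeed, an orthogonal vector has $H_*\zeta$ constant, and is then in $\mathcal H$ only if it vanishes. So some $(0,r\chi')$ satisfies both conditions. For small $s\neq0$, the data

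$$\varphi=\varphi_*+s\chi,\qquad \varphi_t=0,\qquad \Gamma=\Gamma_*(M_*) \tag{28}$$

have $M<M_*$ and $M-M_*=O(s^2)$, while $B-B_*$ is of first order with the sign of $s$. They lie in $\mathcal K_+$ for $s>0$ and in $\mathcal K_-$ for $s<0$. Near $r=0$ they coincide with the soliton data, since $h$ solves the same linear equation there with the same value of $G(0)$.

We have proved the following.

**Theorem 1.** *Let $q>1$. Every solution is of exactly one of three types.*

1. *Collapse: $\inf_{[0,T)}B=0$.*
2. *Dispersal: $T=\infty$, $\inf B>0$ and $\sup B=\infty$.*
3. *Return: $T=\infty$, $\log B$ is bounded, and along a sequence $t_n\to\infty$ the fields $(y,z,h)$ converge in $L^2_{\rm loc}$ to a soliton (5) whose mass $\bar M$ obeys (26).*

*All data in $\mathcal K_-$ collapse, and all data in $\mathcal K_+$ disperse. There is a $\chi\in C_c^\infty(0,\infty)$ such that the data (28) lie in $\mathcal K_-$ for all small $s<0$ and in $\mathcal K_+$ for all small $s>0$.*

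In the first two cases $W$, and hence $\|U\|$, is unbounded. The solitons are therefore nonlinearly unstable.

In dispersal, $dr/dt\ge(\inf B)/r$ on outgoing rays, so they all reach infinity and there is no event horizon. Along a sequence of times the radius $A$ tends to infinity. At every fixed $r$ we then have $\varphi\to\infty$, by (8), and $m\to-\infty$, since $h\ge B$. An unlimited amount of energy thus flows out through every sphere, while the singularity remains visible.

# IV. BLACK HOLE FORMATION

We now take $q$ large and consider a collapsing solution with

$$\Gamma\le2\Gamma_*(M),\qquad B(0)\ge\frac{M}{q^2-1}. \tag{29}$$

These conditions hold in a neighborhood of the soliton. Choose units with $2M=1$, and put $L=q^{3/2}$. In this section all constants are absolute, and $o(1)$ refers to $q\to\infty$, uniformly over such solutions.

The argument has two parts. The threshold equation forces the lapse to remain small for a time of order $q^2$. In the shorter time $O(L)$, the blueshift of ingoing radiation makes the collapse irreversible.

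*A long interval of small lapse.* By (20), $\Gamma\le q^{-2}$. Hence (19) gives
$$\Delta\le-\log(q^2B)+q^2B .$$
Let $t_1$ be the first time at which $B=e^{-q^2}$. Since $B(0)>q^{-3}$, there is a last time $t_0<t_1$ at which $B=q^{-3}$. On $[t_0,t_1]$ we have $\Delta\le q^2$. By (12), (15) and (16), $|\dot B/B|\le C$ there. Thus

$$B\le q^{-3}\ \text{ on }[t_0,t_1],\qquad t_1-t_0\ge q^2/C\ge22L. \tag{30}$$

*The state at $t_0$.* At this time $\Delta\le1+\log q$. Put $R=A(1+1/q)$. By (9), $\int_R^\infty f\,dr/r\le\log(q+1)$. Cauchy-Schwarz on $[R,2A]$ then gives $|\varphi(R)|\le1+\sqrt{\log(q+1)}$. By (8) and (11),

$$E(R)\le\Delta+q+2q|\varphi(R)|=o(L). \tag{31}$$

Let $\rho_0=e^{-1/\sqrt q}$, so that $q^2\log(R/\rho_0)=L+O(q)$. By (31) and the triangle inequality in $L^2([\rho_0,R],dr/r)$, we have $\int_{\rho_0}^Rf\,dr/r=(1+o(1))L$. Since $q^{-3}\le H(t_0,\rho_0)\le2$, it follows that

$$-\log\sigma(t_0,\rho_0)=(1+o(1))L,\qquad \log h(t_0,\rho_0)=(1+o(1))L. \tag{32}$$

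*An ingoing ray.* Let $r=\rho(t)$ be the ingoing light ray from $(t_0,\rho_0)$. Hats denote values on this ray. Let $[t_0,t_2)$ be the largest subinterval of $[t_0,T)$ on which

$$B<2q^{-3},\qquad \rho>\rho_0^2. \tag{33}$$

We work on this interval, and shall show that $t_2=T$.

By (18) and (32), $\hat h(t)\ge\hat h(t_0)-1\ge2$. Since $\hat H\le B+\hat\sigma=B+\hat H/\hat h$, we obtain

$$B\le\hat H\le2B<4q^{-3},\qquad \hat\sigma\le B. \tag{34}$$

By (17), $G=\text{const}+\log(H/B)-E$, whence $\hat G(t)-\hat G(t_0)\le\log2+E(t_0,\rho_0)$. Integrating the second equation of (18) along the ray and using (31) gives
$$\int_\rho^{\rho_0}(z+q-y)^2\,\frac{dr}{r}\le\tfrac12+\log2+E(t_0,\rho_0)=o(L).$$
The flux through the ray is therefore bounded by

$$I(t)\equiv\int_\rho^{\rho_0}(z-y)^2\,\frac{dr}{r}\le o(L)+2q^2\log\frac{\rho_0}{\rho}\le3L. \tag{35}$$

The first equation of (18) now gives $\log\hat h\le\log\hat h(t_0)+I\le5L$.

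*Blueshift.* The net ingoing momentum outside the ray is
$$P(t)=2\int_\rho^\infty yz\,\frac{dr}{r},\qquad |P|\le-\log\hat\sigma .$$
From (3),
$$\Big(\frac{2yz}{r}\Big)_t=\Big(\frac{Hf}{r^2}\Big)_r+\frac{\sigma f}{r^2}+\frac{2H(z^2-y^2)}{r^3}.$$
On integration, the boundary terms at $\rho$ add up to $-\hat H(\hat z-\hat y)^2/\rho^2=-\dot I$. Hence

$$\dot P+\dot I\ge\int_\rho^\infty\frac{d\sigma}{r}-2\int_\rho^\infty\frac{Hf}{r^3}\,dr. \tag{36}$$

By Cauchy-Schwarz, the first integral is at least $(1-\hat\sigma)^2/A=1-o(1)$. In the second, use $H\le\hat H+(r-\rho)\sigma$ and $f\,dr/r=d\sigma/\sigma$:
$$\rho^2\int_\rho^\infty\frac{Hf}{r^3}\,dr\le\hat H\log\frac{\hat h}{\hat H}+A-\rho(1-\hat\sigma)=o(1).$$
The last step uses (34), $\log\hat h\le5L$, and the fact that $A$ and $\rho$ are both $1+o(1)$.

Thus $\dot P+\dot I\ge\frac12$. Since $P(t_0)\ge-2L$ by (32), and $I\le3L$, we get $P\ge\frac12(t-t_0)-5L$. Now $\log\hat H\le\log\hat h-P$, so

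$$B\le\hat H\le e^{10L-(t-t_0)/2}. \tag{37}$$

This improves both bounds in (33). By (30) and (37), $B\le q^{-3}$ before $t_1$, and $B\le e^{-L}$ after $t_1$. Furthermore,

$$\rho_0^2-\rho^2=2\int_{t_0}^t\hat H\,dt\le176\,Lq^{-3}+4e^{-L}=O(q^{-3/2}), \tag{38}$$

whereas $\rho_0^2-\rho_0^4\sim2q^{-1/2}$. By continuity, $t_2=T$.

*The horizon.* By (34), $B\ge\frac12H(t,\frac12)$. By (15) and (16), $|\partial_t\log H(t,\frac12)|\le2$. So $B$ cannot approach zero in finite time, and $T=\infty$. Observers at rest at $r\ge4$ have infinite proper time in both conformal frames, by (9) and $H\ge r-1$.

Every future-directed causal curve obeys $d(r^2)/dt\le2H$, and $H\le\hat H$ for $r\le\rho$. By (38), a curve that starts at $t\ge t_0$ with $r\le\rho_0^2$ never reaches the ray $\rho$. Its starting point is hidden from the distant observers for all time. On the other hand, $H\ge r-1$ shows that every outgoing ray from $r>1$ escapes.

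Finally, $\int_\rho^2dr/h=\log(H(t,2)/\hat H)\to\infty$, so that $\min_{[\rho,2]}h\to0$. Restoring $M$, we arrive at the main result.

**Theorem 2.** *There is an absolute constant $q_0$ such that, for $q\ge q_0$, every solution satisfying (29) exists for all $t\ge0$. If it collapses, it forms a black hole. More precisely, there is then a time $t_0$ such that:*

1. *no future-directed causal curve from the region $t\ge t_0$, $r\le2M(1-2/\sqrt q)$ reaches $r=2M$;*
2. *every outgoing radial light ray from $r>2M$ reaches infinity;*
3. *$B(t)$ decays exponentially, and $\sup_r 2m/r\to1$ as $t\to\infty$.*

*In particular, the data (28) form a black hole for all small $s<0$, and disperse without a horizon for all small $s>0$.*

# V. CONCLUSIONS

By (6), Theorem 2 applies to van Putten's solitons for all sufficiently small $\epsilon$, the regime in which they imitate black holes. Each of them lies on the boundary between an open set of data that form true black holes and an open set that disperse. A smooth perturbation, as small as one wishes in any $C^k$ norm and vanishing near the singularity, decides between the two. The same holds for the corresponding solutions with any $\omega>-3/2$, and in general relativity with a massless scalar field. A change of coupling constant therefore does not restore persistence.

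The results concern spherically symmetric perturbations of finite norm, for which the exponent $q$ of the singularity is fixed. Two questions remain. First, we have not computed $q_0$. For $1<q<q_0$, Theorem 1 gives collapse of the lapse in $\mathcal K_-$, but does not show that an event horizon forms. Second, we have not shown that the returning solutions form a hypersurface and converge as $t\to\infty$. That would make the solitons intermediate attractors, as also suggested in [3].
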